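\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\smallskip}

\begin{document}
\title{\bf Almost Lipschitz unique continuation inequalities for pairs of
solutions to the parabolic-elliptic chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
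We consider two bounded solutions of the parabolic-elliptic Keller--Segel
system in a bounded $C^2$ domain. We show that their difference is controlled
by the difference of either one of the components, measured at a single time
on a small set. The resulting interpolation inequality holds with every
H\"older exponent less than one. The set may be any set of positive measure,
or any non-pluripolar set; some of the latter have Hausdorff dimension zero.
The cost of the observation is optimal up to a logarithmic factor in the
exponent, and optimal when one solution is zero. This strengthens the
inequalities of Wang and Zheng and answers their question on observing the
chemical. The proof continues the solutions to complex values of the variable
normal to the boundary by solving a wave system.

\vspace{0.3cm}
\noindent{\bf Keywords:}~ Unique continuation inequalities; chemotaxis;
conditional stability; holomorphic extension; pluripolar sets

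\vspace{0.3cm}
\noindent{\bf AMS subject classifications:}~ 35B60, 35K55, 35R30, 92C17.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ $(n\ge1)$ be a bounded connected open set with $C^2$
boundary, and let $a,b>0$. Our subject is unique continuation at one time for
\begin{equation}\label{KS}
\begin{cases}
\partial_tu-\Delta u+\nabla\cdot(u\nabla v)=0&\text{in }\Omega\times(0,T],\\
-\Delta v+av-bu=0&\text{in }\Omega\times(0,T],\\
u=v=0&\text{on }\partial\Omega\times(0,T],\\
u(\cdot,0)=u_0&\text{in }\Omega .
\end{cases}
\end{equation}
This is the Keller--Segel model \cite{KS} for a population of density $u$
attracted by a rapidly diffusing chemical of concentration $v$.

For a bounded solution and a nonempty open set $\omega\subset\Omega$, Wang and
Zheng \cite[Theorem 1.1]{WZ} proved that, for some $\gamma\in(0,1)$,
\begin{equation}\label{old}
\|u(T)\|_{L^2(\Omega)}+\|v(T)\|_{L^2(\Omega)}
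\le D\|u_0\|_{L^2(\Omega)}^{1-\gamma}\|u(T)\|_{L^2(\omega)}^{\gamma},
\end{equation}
and they deduced an estimate of $u_0$ by $u(T)|_\omega$. They asked in
\cite[Remark 1.1(a3)]{WZ} whether $v$ can be observed instead of $u$. Their
inequalities compare a solution with the zero solution. As \eqref{KS} is
nonlinear, identifying a state from a measurement requires the comparison of
two arbitrary solutions $(u_1,v_1)$ and $(u_2,v_2)$. The differences
$w:=u_1-u_2$ and $z:=v_1-v_2$ satisfy
\begin{equation}\label{diff}
\partial_tw-\Delta w+\nabla\cdot(w\nabla v_1+u_2\nabla z)=0,\qquad
-\Delta z+az=bw .
\end{equation}
Unless $u_2=0$, this is a nonlocal equation for $w$.

For local linear parabolic equations, estimates at one time from open sets
are obtained by the frequency function method; see \cite{EFV,PW,PWZ}. Wang
and Zhang \cite[Theorem 2.1]{WaZ} recently gave such an estimate from sets of
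positive measure, for bounded space-time potentials. For equations with
analytic coefficients, measurable sets are treated by the propagation of
smallness of \cite{V}; see \cite{AEWZ,EMZ}. For autonomous heat equations
observed during a time interval, sets of measure zero are allowed in
\cite{BM,GLMO,HWW,X}, under conditions on their Hausdorff content. The use of
analyticity to get qualitative uniqueness at one time for a nonlinear
nonlocal system goes back to Masuda \cite{Ma}, and analyticity of chemotaxis
systems is studied in other settings in \cite{AH,WGX}. We know of no earlier
H\"older estimate at one time for \eqref{diff} with $u_2\ne0$, even from open
sets.

A subset of $\C^n$ is \emph{pluripolar} if it lies in $\{\varphi=-\infty\}$
for some plurisubharmonic $\varphi\not\equiv-\infty$. This property is local
and stable under countable unions, and subsets of $\R^n$ of positive Lebesgue
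measure are not pluripolar; see \cite{Kl}. We allow two kinds of observation:
\begin{itemize}
\item[(H1)] $E\subset\Omega$ is not pluripolar in $\C^n$, and
$\|f\|_E:=\sup_E|f|$;
\item[(H2)] $E\subset\Omega$ is measurable with $|E|>0$, and
$\|f\|_E:=\int_E|f|\,dx$.
\end{itemize}
Our main result reads as follows.

\begin{theorem}\label{main}
Let $T,M>0$ and assume {\rm(H1)} or {\rm(H2)}. Let $(u_j,v_j)$, $j=1,2$, be
solutions of \eqref{KS} on $[0,T]$ with $|u_j|\le M$ and
$w_0:=u_1(0)-u_2(0)\neq0$. Then $w(T)\neq0$, and $w(T)$, $z(T)$ are real
analytic in $\Omega$. Put
\begin{equation}\label{N}
N:=2+\ln^+\frac{\|w_0\|_{H^{-1}(\Omega)}}{\|w(T)\|_{H^{-1}(\Omega)}},
\end{equation}
and let $f$ be either $w(T)$ or $z(T)$. There is $C=C(\Omega,a,b,T,M,E)$ for
which the following statements hold.

\noindent$(i)$ We have
\begin{equation}\label{cost}
\|w(T)\|_{L^2(\Omega)}+\|z(T)\|_{L^2(\Omega)}
\le\exp\big(C\sqrt N\ln N\big)\|f\|_E .
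\end{equation}
If $u_2=0$, the factor $\ln N$ can be omitted.

\noindent$(ii)$ For every $\gamma\in(0,1)$ there is
$D=D(\Omega,a,b,T,M,E,\gamma)$ such that
\begin{equation}\label{holder}
\|w(T)\|_{L^2(\Omega)}+\|z(T)\|_{L^2(\Omega)}
\le D\|w_0\|_{H^{-1}(\Omega)}^{1-\gamma}\|f\|_E^{\gamma}.
\end{equation}
$(iii)$ We have
\begin{equation}\label{initial}
\|w_0\|_{L^2(\Omega)}\le
\exp\bigg(C\frac{\|w_0\|_{L^2(\Omega)}^2}{\|w_0\|_{H^{-1}(\Omega)}^2}\bigg)
\|f\|_E .
\end{equation}
\end{theorem}

\begin{remark}
We add some comments on the theorem and its proof.
\begin{itemize}
\item[(a1)] With $u_2=0$, $E$ open and $f=u_1(T)$, parts $(ii)$ and $(iii)$
contain both inequalities of \cite[Theorem 1.1]{WZ}, now with an arbitrary
exponent. The choice $f=v_1(T)$ answers the question recalled above. As in
the proof in \cite{WZ}, the constants depend on the solutions through the
bound $M$.

\item[(a2)] Condition (H1) holds if $\dim_HE>n-1$. Indeed, if the Borel set
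$\{\varphi=-\infty\}\cap\R^n$ had dimension greater than $n-1$, a family of
parallel lines of positive measure would meet it in sets of positive
dimension \cite[Chapter 10]{Mat}. Such sets are not polar, so it would
contain these lines and have positive measure. Condition (H1) also holds for
products of $n$ compact subsets of $\R$ of positive logarithmic capacity.
Taking Cantor sets whose $2^k$ intervals of generation $k$ have length
$e^{-k^2}$, and rescaling, we get admissible sets of dimension zero.

\item[(a3)] If $E$ is not dense, then $\sqrt N$ cannot be lowered and
$\gamma=1$ is impossible (Proposition \ref{sharp}). We do not know whether
$\ln N$ is needed when $u_2\ne0$. For comparison, in the special case
$u_2=0$, $f=u_1(T)$, $|E|>0$, the estimate of \cite{WaZ}, combined with Lemma
\ref{decay} and the substitution in Section \ref{proofmain}, gives the cost
$\exp(CN^{3/4})$. Here we obtain $\exp(CN^{1/2})$.

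\item[(a4)] One cannot treat \eqref{diff} as a linear system whose
coefficients are merely bounded. Unique continuation at one time is false
for such systems (Remark \ref{counter}).

\item[(a5)] The main difficulty is that $w(T)$ might concentrate at distance
$N^{-1/2}$ from $\partial\Omega$, where its radius of analyticity
degenerates. A chain of balls reaching that distance gives only a cost
$\exp(N^{C})$. We show that, along each normal line, $w(T)$ extends
holomorphically to a region which is \emph{tangent to a half-plane} at the
boundary point, with growth of order $\sqrt N$ in the exponent. The maximum
principle in this region gives \eqref{cost}. This is the new part of the
argument. Its tools are classical: logarithmic convexity \cite{BT,PW,WZ},
complex time \cite{Ma}, the observation of Lewy \cite{Le} and Garabedian
\cite{Ga} that an elliptic equation is hyperbolic in an imaginary direction,
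and Ovsyannikov's norms with decreasing radius \cite{Ov}.
\end{itemize}
\end{remark}

Section 2 contains the estimates in real and complex time. Section 3 is
devoted to the extension in space and to the boundary layer. Section 4 gives
the proof of Theorem \ref{main}, a consequence, and two examples.

\section{Analysis of the system (\ref{KS})}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and set
\[
\|\phi\|_{H^{-1}}:=\|\nabla(-\Delta)^{-1}\phi\|_2,\quad
\delta(x):=\min\{1,\operatorname{dist}(x,\partial\Omega)\},\quad
D_r:=\{t\in\C:|t-T|<r\}.
\]
Let $S(t)$ be the Dirichlet heat semigroup, let $J:=b(a-\Delta)^{-1}$ with the
Dirichlet condition, and fix $p:=n+2$. As in \cite{WZ}, a solution is a real
function $u\in C([0,T];L^p(\Omega))$, together with $v=Ju$, such that
\[
u(t)=S(t)u_0-\int_0^tS(t-s)\nabla\cdot(u\nabla v)(s)\,ds .
\]
In Sections 2 and 3 the two solutions of Theorem \ref{main} are fixed. Unless
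stated otherwise, positive constants $C,c$ depend only on $\Omega,a,b,T,M$.
They never depend on $N$. Since $N\ge2$, constant factors can be absorbed in
$N^C$ or $e^{C\sqrt N}$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{semigroup}
The semigroup $S(t)$ on $L^p(\Omega)$ is holomorphic for $\re t>0$. If
$|\arg t|\le\pi/4$, $0<|t|\le2$ and $q\in\{p,\infty\}$, then
\[
\|S(t)\phi\|_q\le C|t|^{-\frac n2(\frac1p-\frac1q)}\|\phi\|_p,\qquad
\|S(t)\nabla\cdot\Phi\|_q\le
C|t|^{-\frac12-\frac n2(\frac1p-\frac1q)}\|\Phi\|_p .
\]
Moreover, $\|J\phi\|_{W^{1,\infty}}\le C\|\phi\|_p$ and
$\|J\phi\|_{H^2}\le C\|\phi\|_2$.
\end{lemma}

The bounds for $J$ and for real $t$ are standard; see \cite[Section 2.1]{WZ}.
For complex $t$, write $S(t)=S(|t|/4)S(t-|t|/2)S(|t|/4)$ and use that $S$ is a
bounded analytic semigroup of angle $\pi/2$ on $L^p(\Omega)$ \cite{Ou}.

The next lemma is a form of the classical two-constants theorem. We include
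a proof that covers both kinds of observation.

\begin{lemma}\label{two}
Let $\Oc\subset\C^k$ be open and connected, and let $K\subset\Oc$ be compact.
Let $E\subset\Oc\cap\R^k$ be a bounded set as in {\rm(H1)} or {\rm(H2)}, with
$k$ in place of $n$. There are $C>0$ and $\theta\in(0,1)$, depending only on
$\Oc,K,E$, such that every bounded holomorphic function $F$ on $\Oc$ satisfies
\[
\sup_K|F|\le C\|F\|_E^\theta\Big(\sup_{\Oc}|F|\Big)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Call $E'$ admissible if $E'=E$ in case (H1), or if $E'\subset E$ and
$|E'|\ge|E|/2$ in case (H2). By Chebyshev's inequality, $|F|\le C\|F\|_E$ on
some admissible set. It thus suffices to find $\theta$ such that
$\sup_K|F|\le(\sup_{E'}|F|)^\theta$ whenever $|F|\le1$ and $E'$ is admissible.

Suppose that this fails for each $\theta=4^{-j}$, with $F_j$ and $E_j$. By the
maximum principle, $\alpha_j:=\sup_K|F_j|\in(0,1)$. The plurisubharmonic
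functions $\varphi_j:=\ln|F_j|/|\ln\alpha_j|$ satisfy $\varphi_j\le0$,
$\max_K\varphi_j=-1$, and $\varphi_j\le-4^j$ on $E_j$. By the compactness
theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, they are bounded
in $L^1_{\rm loc}(\Oc)$. Hence $\sum_j2^{-j}\varphi_j$ is plurisubharmonic and
not identically $-\infty$. It equals $-\infty$ on $\limsup_jE_j$. This set is
$E$ in case (H1) and has measure at least $|E|/2$ in case (H2), so it is not
pluripolar. This is a contradiction.
\end{proof}

\subsection{Decay of the difference}

Set $m(t):=\|w(t)\|_{H^{-1}}$, $m_T:=m(T)$ and
$\zeta(t):=\|w(t)\|_2^2/m(t)^2$. By Poincar\'e's inequality, $\zeta\ge c$.

\begin{lemma}\label{decay}
We have $m(t)>0$ on $[0,T]$, and
\begin{gather}
N\le C\zeta(0),\qquad m_T\le Ce^{-N}m(0),\label{d1}\\
\|w(t)\|_2\le C\sqrt N\,e^{CN(T-t)}m_T\quad\text{for }T/2\le t\le T.\label{d2}
\end{gather}
\end{lemma}

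\begin{proof}
Let $\Phi:=w\nabla v_1+u_2\nabla z$. Lemma \ref{semigroup} gives
$\|\Phi\|_2\le C\|w\|_2$. Therefore
$w\in L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$ and $\partial_tw=\Delta w+\psi$, where
$\psi:=-\nabla\cdot\Phi$ satisfies $\|\psi\|_{H^{-1}}\le C\|w\|_2$. Let
$(\cdot,\cdot)$ be the inner product of $H^{-1}$. As long as $m>0$, the element
$\chi:=-\Delta w-\zeta w$ is orthogonal to $w$, and
\[
\tfrac12m^2\zeta'=(\partial_tw,\chi)=-\|\chi\|_{H^{-1}}^2+(\psi,\chi)
\le\tfrac14\|\psi\|_{H^{-1}}^2\le C\zeta m^2 .
\]
Also $(\ln m)'=-\zeta+(\psi,w)/m^2$, and the last term is at most
$C\sqrt\zeta$ in absolute value. Thus
\begin{equation}\label{d3}
\zeta(t)\le C\zeta(s)\ \ (s\le t),\qquad
\tfrac12\zeta-C\le-(\ln m)'\le\tfrac32\zeta+C .
\end{equation}
It follows that $m$ cannot reach zero, that $N\le C\zeta(0)$, and that
$m_T\le Cm(0)$. The last bound and \eqref{N} complete \eqref{d1}. Next,
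\eqref{d3} gives $\int_0^T\zeta\le CN$, and hence $\zeta\le CN$ on $[T/2,T]$.
Integrating the upper bound for $-(\ln m)'$ over $[t,T]$, we get \eqref{d2}.
\end{proof}

\subsection{Complex time and interior estimates}

\begin{proposition}\label{time}
There is $\rho\in(0,\min\{1,T\}/8]$, depending only on $\Omega,a,b,T,M$, such
that $u_1,u_2$ extend to holomorphic maps $D_\rho\to L^p(\Omega)$. The pairs
$(u_j,v_j)=(u_j,Ju_j)$ solve the equations in \eqref{KS} for $t\in D_\rho$,
and there
\begin{equation}\label{t1}
\|u_j(t)\|_\infty+\|v_j(t)\|_{W^{1,\infty}}\le C,\qquad
\|w(t)\|_2\le C\sqrt N\,e^{CN|t-T|}m_T .
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\kappa\le\min\{1,T/2\}$, $t_0:=T-\kappa$, and
$\Sigma:=\{t:0<|t-t_0|<2\kappa,\ |\arg(t-t_0)|<\pi/4\}$. On bounded
holomorphic maps $u:\Sigma\to L^p(\Omega)$ consider
\[
(\Gamma u)(t):=S(t-t_0)u_j(t_0)
-\int_{t_0}^tS(t-s)\nabla\cdot(u\nabla Ju)(s)\,ds,
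\]
where we integrate along the segment. Parametrizing the segment by $(0,1)$
shows that $\Gamma u$ is holomorphic. By Lemma \ref{semigroup}, the integral
is a quadratic map of norm at most $C\sqrt\kappa$. So for a small fixed
$\kappa$, $\Gamma$ is a contraction of a ball of radius $C$. By Gronwall's
inequality, its fixed point agrees with $u_j$ on $(t_0,T]$, and we keep the
name $u_j$ for it. Put $\rho:=\kappa/8$. Then $D_{3\rho}\subset\Sigma$. Since
$\frac12+\frac n{2p}<1$, Lemma \ref{semigroup} with $q=\infty$ gives the first
bound of \eqref{t1} on $D_{3\rho}$.

For $\phi\in H^2\cap H_0^1$, the identity
$\int\partial_tu_j\,\phi=\int(u_j\Delta\phi+u_j\nabla v_j\cdot\nabla\phi)$
extends from real $t$ to $\Sigma$. Hence $u_j(t)\in H_0^1$, and the parabolic
equation holds in $H^{-1}$. Given $t\in D_\rho\setminus\{T\}$, let
$t_1:=T-3|t-T|\ge T/2$. The segment from $t_1$ to $t$ lies in $D_{3\rho}$, and
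its direction $e^{i\beta}$ has $|\beta|<\pi/4$. Along it,
\[
\frac12\frac d{dr}\|w(t_1+re^{i\beta})\|_2^2
=\re\Big[e^{i\beta}\Big(-\|\nabla w\|_2^2
+\int_\Omega\Phi\cdot\nabla\bar w\,dx\Big)\Big]\le C\|w\|_2^2 .
\]
Thus $\|w(t)\|_2\le C\|w(t_1)\|_2$, and \eqref{d2} finishes the proof.
\end{proof}

Put $U_j:=(u_j,v_j,\nabla v_j)$, with values in $\C^{n+2}$, and $W:=U_1-U_2$.
We have
\[
\Delta u_j=\partial_tu_j+\nabla\cdot(u_j\nabla v_j),\quad
\Delta v_j=av_j-bu_j,\quad \Delta\nabla v_j=\nabla(av_j-bu_j).
\]
So each $U_j$ solves a system of the form
\begin{equation}\label{U}
\Delta U=P\partial_tU+LU+\sum_{k=1}^n\partial_k\big(L_kU+Q_k(U,U)\big).
\end{equation}
Here $P$ is the projection on the first component, $L$ and $L_k$ are constant
matrices, and the $Q_k$ are constant symmetric bilinear maps.

\begin{proposition}\label{interior}
For $x\in\Omega$, $t\in D_{\rho/4}$ and each multi-index $\alpha$,
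\[
|\partial_x^\alpha U_j(x,t)|\le C_\alpha\delta(x)^{-|\alpha|},\qquad
|\partial_x^\alpha W(x,t)|\le
C_\alpha\Big(\frac N{\delta(x)}\Big)^{|\alpha|+n+1}e^{CN|t-T|}m_T .
\]
\end{proposition}

\begin{proof}
Let $d:=\delta(x)$ and $V_j(X,t):=U_j(x+dX,t)$ for $|X|<1$. Then $V_j$ solves
\eqref{U} with the coefficients multiplied by $d$ or $d^2$, and $|V_j|\le C$.
For concentric balls $B'\Subset B$ and $l\ge0$, a solution of
$\Delta V=g_0+\nabla\cdot g$ satisfies
\[
\|V\|_{H^{l+1}(B')}\le
C\big(\|V\|_{L^2(B)}+\|g_0\|_{H^l(B)}+\|g\|_{H^l(B)}\big).
\]
Moser's inequality gives
$\|Q_k(V,V)\|_{H^l(B)}\le C\|V\|_{L^\infty(B)}\|V\|_{H^l(B)}$. Cauchy's formula
bounds $\partial_tV$ in $H^l(B)$ on a disc by $V$ in $H^l(B)$ on a larger
disc. We argue by induction on $l$, shrinking the ball and the disc finitely
many times. With Sobolev's embedding, this proves the first bound, for
$t\in D_{\rho/2}$.

The function $V_1-V_2$ solves the same system with $Q_k(V,V)$ replaced by
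$Q_k(V_1+V_2,V)$. This system is linear, and all derivatives of its
coefficients are locally bounded by the first part. Fix $t\in D_{\rho/4}$. On
the disc of center $t$ and radius $\rho/(4N)$, the $L^2$ norm of $V_1-V_2$ is
at most $Cd^{-n/2}\sqrt Ne^{CN|t-T|}m_T$, by \eqref{t1}. Repeat the induction
inside this disc. Each step costs a factor $C_lN$, and $|\alpha|+n$ steps give
the second bound.
\end{proof}

\section{Local estimates up to the boundary}

The aim of this section is the following pair of upper and lower bounds.

\begin{theorem}\label{local}
$(i)$ For each connected open set $\Omega'\Subset\Omega$ there is a connected
open set $\Oc\subset\C^n$, containing $\Omega'$ and independent of the
solutions, to which $w(T)$ and $z(T)$ extend holomorphically. On $\Oc$,
\[
|w(T)|+|z(T)|\le e^{C\sqrt N}m_T,
\]
where $C$ may also depend on $\Omega'$.

\noindent$(ii)$ There is $d_0>0$, independent of the solutions, such that
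$K_0:=\{x\in\Omega:\delta(x)\ge d_0\}$ has nonempty interior and
\begin{equation}\label{lower}
\sup_{K_0}|w(T)|\ge e^{-C\sqrt N\ln N}m_T .
\end{equation}
\end{theorem}

Two lemmas prepare the proof. Write $X=(X',X_n)\in\R^{n-1}\times\R$, and let
$\nabla',\Delta'$ act in $X'$; they are absent if $n=1$. Let
$H:=H^{n+4}(\R^n)$, for scalar or vector functions. For a power series
$Z=\sum_{k\ge0}Z_k(X,y)\tau^k$, put
\[
|Z(y)|_r:=\sum_{k\ge0}r^k\|Z_k(\cdot,y)\|_H .
\]
As $H$ is an algebra, $|\cdot|_r$ is submultiplicative up to a constant
independent of $r$. Given $\ell\ge1$, we consider, coefficient by coefficient,
the equation
\begin{equation}\label{lin}
\partial_y^2Z-\Delta'Z+P\partial_\tau Z=G,\qquad 0\le y\le\ell,
\end{equation}
with $Z_k,\nabla'Z_k,\partial_yZ_k,G_k\in C([0,\ell];H)$. For parameters
$\mu>0$ and $R\ge\ell$, define
\[
r(y):=\frac{R-y}\mu,\quad
e_k:=\big(\|\partial_yZ_k\|_H^2+\|\nabla'Z_k\|_H^2
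+\mu^2\|Z_k\|_H^2\big)^{1/2},\quad
\En[Z](y):=\sum_{k\ge0}r(y)^ke_k(y).
\]

\begin{lemma}\label{energy}
$(i)$ If $Z$ solves \eqref{lin} and $\sup_ye_k(y)=O(r_1^{-k})$ for some
$r_1>r(0)$, then
\begin{equation}\label{en}
\En[Z](y)\le e^{\mu y}\En[Z](0)
+\int_0^ye^{\mu(y-y')}|G(y')|_{r(y')}\,dy' .
\end{equation}
$(ii)$ Let $R>\ell$. For Cauchy data with $\En[Z](0)<\infty$ and for $G$ with
$\int_0^\ell|G(y)|_{r(y)}dy<\infty$, there is a solution of \eqref{lin} which
depends linearly on the data and $G$, and which satisfies \eqref{en}.

\noindent$(iii)$ If the $Z_k$ are $C^2$ solutions, then $(i)$ remains true
when the norm of $H$ at height $y$ is replaced everywhere by the $L^2$ norm
over $\{|X'|<\ell-y,\ |X_n|<1/2\}$.
\end{lemma}

\begin{proof}
The $k$th equation is
$(\partial_y^2-\Delta'+\mu^2)Z_k=G_k+\mu^2Z_k-(k+1)PZ_{k+1}$. The usual energy
inequality gives $e_k'\le\|G_k\|_H+\mu e_k+(k+1)\mu^{-1}e_{k+1}$ in the sense
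of distributions. Since $r'=-1/\mu$,
\[
(r^ke_k)'\le r^k\|G_k\|_H+\mu r^ke_k
+\frac{k+1}\mu r^ke_{k+1}-\frac k\mu r^{k-1}e_k .
\]
When we sum over $k\le k_0$, the last two terms telescope to
$(k_0+1)\mu^{-1}r^{k_0}e_{k_0+1}$, which tends to zero uniformly as
$k_0\to\infty$. This proves $(i)$. The same computation proves $(iii)$,
because \eqref{lin} has no derivative in $X_n$ and the energy flux through
$|X'|=\ell-y$ has the favorable sign.

For $(ii)$, suppose first that the data and $G$ are polynomials in $\tau$.
Then \eqref{lin} is a finite triangular system of wave equations. We solve it
from the top degree down by the Fourier transform, and $(i)$ applies. In
general, truncate the data and $G$. By \eqref{en}, the corresponding solutions
converge in the norm $\sup_y\En[\,\cdot\,](y)$, and the limit has the required
properties.
\end{proof}

The point of the next lemma is that $\ell$ may be large when $d$ is small. The
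height $\ell d$ of the extension can then be much greater than the distance
to the boundary.

\begin{lemma}\label{extension}
There is $\varepsilon_0\in(0,1)$, depending only on $\Omega,a,b,T,M$, with the
following property. Let $d>0$ and $\ell\ge1$ satisfy
$d\ell^{n+3}\le\varepsilon_0$. Let $\nu$ be a unit vector, and suppose that the
cylinder
\[
\{x_0+x'+s\nu:\ x'\perp\nu,\ |x'|\le(\ell+1)d,\ |s|\le d\}
\]
lies in $\{x\in\Omega:\delta(x)\ge d\}$. Then, for $f=w(T)$ and for $f=z(T)$,
the function $s\mapsto f(x_0+s\nu)$ extends holomorphically to
$\{|\re s|<d/2,\ |\im s|<\ell d\}$, where its modulus is at most
\[
(N/d)^Ce^{C\ell d\sqrt N}m_T .
\]
\end{lemma}

\begin{proof}
The system \eqref{KS} is invariant under rotations, so we take $\nu=e_n$. The
proof has four steps.

\step{Step 1. We rescale and prepare the Cauchy data.}

Let $V^j(X,\tau):=U_j(x_0+dX,T+d^2\tau)$. By \eqref{U},
\begin{equation}\label{V}
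\Delta V^j=P\partial_\tau V^j+d\,\B(V^j,\nabla V^j),\qquad
\B(V,\nabla V):=dLV+\sum_{k=1}^n\big(L_k\partial_kV+2Q_k(V,\partial_kV)\big).
\end{equation}
Thus $\B$ is a polynomial of degree two with bounded coefficients and no
constant term. Choose a smooth cutoff $\chi$, supported in
$\{|X'|<\ell+1,\ |X_n|<1\}$ and equal to $1$ on $\{|X'|\le\ell,\ |X_n|\le1/2\}$,
with derivatives bounded independently of $\ell$. If $24\varepsilon_0^2<\rho$,
Proposition \ref{interior} gives, for $|\tau|\le6\ell^2$,
\begin{align}
\|\chi V^j(\tau)\|_{H^{n+5}}+\|\chi\partial_nV^j(\tau)\|_H
&\le C\ell^{(n-1)/2},\label{data1}\\
\|\chi(V^1-V^2)(\tau)\|_{H^{n+5}}+\|\chi\partial_n(V^1-V^2)(\tau)\|_H
&\le(N/d)^Ce^{CNd^2|\tau|}m_T .\label{data2}
\end{align}
In \eqref{data2} we used $\ell\le1/d$. We identify these holomorphic functions
of $\tau$ with their Taylor series at $0$.

\step{Step 2. We solve a semilinear wave system.}

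Write $\B[Z]:=\B(Z,\nabla'Z,-i\partial_yZ)$. Formally,
$Z=V^j(X',X_n+iy,\tau)$ satisfies \eqref{lin} with $G=-d\B[Z]$. We therefore
consider
\begin{equation}\label{wave}
\partial_y^2Z-\Delta'Z+P\partial_\tau Z=-d\,\B[Z],\qquad
Z|_{y=0}=\chi V^j,\quad\partial_yZ|_{y=0}=i\chi\partial_nV^j .
\end{equation}
Take $\mu=1/\ell$ and $R=3\ell$, so that $2\ell^2\le r(y)\le3\ell^2$. By
\eqref{data1} and Cauchy's estimates,
$\En[Z](0)\le A_0:=C\ell^{(n-1)/2}$. Whenever $\mu\ge1/\ell$, we have
\begin{equation}\label{compare}
|(Z,\nabla'Z,\partial_yZ)(y)|_{r(y)}\le C\ell\,\En[Z](y).
\end{equation}
Hence, on the closed ball $\{\sup_y\En[Z]\le2eA_0\}$,
\begin{equation}\label{lip}
|\B[Z]-\B[\tilde Z]|_{r(y)}\le C\ell^{(n+3)/2}\,\En[Z-\tilde Z](y).
\end{equation}
Send $Z$ to the solution given by Lemma \ref{energy}$(ii)$, with the data in
\eqref{wave} and $G=-d\B[Z]$. By \eqref{en}, this map has Lipschitz constant
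at most $Cd\ell^{(n+5)/2}\le C\varepsilon_0$ on the ball, and the image of $0$
has norm at most $eA_0$. For small $\varepsilon_0$ it is a contraction of the
ball into itself. We obtain solutions $Z^1,Z^2$ of \eqref{wave} with
\begin{equation}\label{Zbound}
|(Z^j,\nabla'Z^j,\partial_yZ^j)(y)|_{2\ell^2}\le C\ell^{(n+1)/2},
\qquad0\le y\le\ell .
\end{equation}

\step{Step 3. We verify the Cauchy--Riemann equation in $X_n+iy$.}

Let $Z=Z^j$ and $Y:=\partial_yZ-i\partial_nZ$. By \eqref{wave},
$\partial_y^2Z_k\in C([0,\ell];H^{n+3})$ and
$\partial_y^3Z_k\in C([0,\ell];H^{n+2})$. Thus $Z_k$ is $C^3$ and $Y_k$ is $C^2$.
By \eqref{wave} and \eqref{Zbound}, the $L^2$ norms of
$Y_k,\nabla'Y_k,\partial_yY_k$ are $O(r_1^{-k})$ with $r_1=3\ell^2/2$, uniformly
in $y$.

Differentiating \eqref{wave}, we see that $Y$ solves \eqref{lin} with a source
$G$ that is linear in $(Y,\nabla'Y,\partial_yY)$. The coefficients of this
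linear expression are affine in $(Z,\nabla'Z,\partial_yZ)$. By \eqref{Zbound},
they are bounded in the norm $\sum_k(2\ell^2)^k\|\cdot\|_{L^\infty}$. On
$\{y=0,\ |X'|<\ell,\ |X_n|<1/2\}$ we have $Y=0$ and, by \eqref{wave} and
\eqref{V},
\[
\partial_yY=\partial_y^2Z+\partial_n^2V^j
=\Delta V^j-P\partial_\tau V^j-d\,\B(V^j,\nabla V^j)=0 .
\]
Apply Lemma \ref{energy}$(iii)$ with $\mu=1/\ell$ and $R=\ell$, so that
$r(0)=\ell^2<r_1$. The local energy is bounded and satisfies
$\En[Y](y)\le C_\ell\int_0^y\En[Y]$, so it vanishes. In particular,
$Z^j_0(0,X_n,y)$ is a holomorphic function of $X_n+iy$ for $|X_n|<1/2$ and
$0<y<\ell$. It is continuous up to $y=0$, where it takes the real values
$U_j(x_0+dX_ne_n,T)$.

\step{Step 4. We estimate $Z^1-Z^2$.}

Now choose
\[
\mu:=\ell^{-1}+d\sqrt N,\qquad R:=\ell,\qquad\text{so that}\quad
r(0)\le\min\Big\{\ell^2,\frac\ell{d\sqrt N}\Big\}.
\]
By \eqref{data2} and Cauchy's estimates on the circle $|\tau|=2r(0)$,
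\[
\En[Z^1-Z^2](0)\le(N/d)^Ce^{C\ell d\sqrt N}m_T .
\]
By \eqref{Zbound} and \eqref{compare}, the bound \eqref{lip} holds for
$Z^1,Z^2$ with the new parameters, and for small $\varepsilon_0$ we have
$Cd\ell^{(n+3)/2}\le\ell^{-1}\le\mu$. Lemma \ref{energy}$(i)$ applies because
$r(0)<2\ell^2$. With Gronwall's inequality it gives
\[
\En[Z^1-Z^2](y)\le e^{2\mu\ell}\En[Z^1-Z^2](0)
\le(N/d)^Ce^{C\ell d\sqrt N}m_T .
\]
Finally, $\|Z^1_0-Z^2_0\|_{L^\infty}\le C\ell\,\En[Z^1-Z^2]$. So the first two
components of $(Z_0^1-Z_0^2)(0,X_n,y)$, with $s=d(X_n+iy)$, give the required
extensions for $\im s\ge0$. Schwarz reflection gives them for $\im s<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Part $(i)$ is Step 1 below, and part $(ii)$ takes the remaining steps.

\step{Step 1. We prove $(i)$.}

Fix $d\le\varepsilon_0$ with $\delta\ge4d$ on $\Omega'$. Lemma \ref{extension}
with $\ell=1$ applies at every $x_0\in\Omega'$ and in every direction $\nu$.
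For $f=w(T)$ or $z(T)$, Cauchy's estimates give
\[
|\partial_\nu^kf(x_0)|\le k!\,(2/d)^ke^{C\sqrt N}m_T ,
\]
and $f$ equals its Taylor series on $B(x_0,d/2)$. By the polarization formula,
mixed derivatives of order $k$ obey the same bound multiplied by
$k^k/k!\le e^k$. So the Taylor series converges on a complex ball of center
$x_0$ and radius $cd$, and is bounded there by $e^{C\sqrt N}m_T$. Two such
balls, if they meet, have a convex intersection containing a real open set.
The series therefore define one holomorphic function on the union $\Oc$ of the
balls.

\step{Step 2. We find $x^*\in\Omega$ such that}
\begin{equation}\label{point}
\delta(x^*)\ge cN^{-1/2},\qquad|w(x^*,T)|\ge cm_T .
\end{equation}

Let $\phi:=(-\Delta)^{-1}w(T)$, so that $\|\nabla\phi\|_2=m_T$ and
$\int_\Omega w(T)\phi=m_T^2$. Hardy's inequality and \eqref{d2} yield, for
$\sigma>0$,
\[
\int_{\{\delta<\sigma\}}|w(T)\phi|\,dx
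\le\sigma\|w(T)\|_2\|\phi/\delta\|_2\le C\sigma\sqrt N\,m_T^2 .
\]
For $\sigma=cN^{-1/2}$ with $c$ small, this is at most $m_T^2/2$. Since
$\|\phi\|_1\le Cm_T$, we obtain \eqref{point}.

\step{Step 3. We extend $w(T)$ along the normal line through $x^*$.}

Let $\eta:=1/(2n+6)$. The number $d_0$ will be small in terms of
$\Omega,n,\varepsilon_0$. If $\xi^*:=\delta(x^*)\ge d_0$, then \eqref{lower}
already holds, so assume $\xi^*<d_0$. Write $x^*=g+\xi^*\nu$, where $g$ is a
nearest boundary point and $\nu$ is the inner normal at $g$. As
$\partial\Omega$ is $C^2$, we have $B(g+r_0\nu,r_0)\subset\Omega$ for some
$r_0>0$ depending only on $\Omega$.

For $0<\xi<2d_0$, take
\[
x_0=g+\xi\nu,\qquad d=\xi/4,\qquad\ell=8\xi^{-\eta}.
\]
Then $d\ell^{n+3}\le C\xi^{1/2}\le\varepsilon_0$. A point of the cylinder in
Lemma \ref{extension} has the form $g+x'+\sigma\nu$, with
$3\xi/4\le\sigma\le5\xi/4$ and $|x'|\le3\xi^{1-\eta}$. Its distance from the
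complement of the interior ball is at least
\[
\sigma-\frac{|x'|^2}{2(r_0-\sigma)}
\ge\frac{3\xi}4-\frac{9\xi^{2-2\eta}}{r_0}\ge d
\]
for small $d_0$, because $\eta<1/2$. So the lemma applies. The extensions
agree on overlapping rectangles, since they agree on the real axis. Thus
$F(s):=w(g+s\nu,T)$ is holomorphic in
\[
\mathcal D:=\{s=\xi+iy:\ 0<\xi<2d_0,\ |y|<2\xi^{1-\eta}\},
\]
and
\begin{equation}\label{growth}
\ln\frac{|F(\xi+iy)|}{m_T}\le C\ln\frac N\xi+C\sqrt N\,\xi^{1-\eta}
\quad\text{in }\mathcal D .
\end{equation}

\step{Step 4. We apply the maximum principle.}

Let $\mathcal S:=\{0<\xi<d_0,\ |y|<\xi^{1-\eta}\}$. Its boundary consists of the
origin, the two arcs $|y|=\xi^{1-\eta}$, and a segment $I\subset\{\xi=d_0\}$. On
$\overline{\mathcal S}$ we have $|s|\le2\sqrt\xi\le1/2$ for small $d_0$, and
hence $\ln(N/\xi)\le4\ln(N/|s|)$. Consider the harmonic functions
\[
h_1(s):=\re(-s\ln s)=\xi\ln\frac1{|s|}+y\arg s,\qquad
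h_2(s):=\re\big(s+s^{1+\eta/2}\big).
\]
On $\overline{\mathcal S}$ they satisfy $h_1\ge0$ and $h_2\le1$. On the arcs,
$|\arg s|\ge\pi/4$, and so $h_1\ge\frac\pi4\xi^{1-\eta}$. Moreover
$|\arg s|\to\pi/2$ along the arcs as $\xi\to0$. For small $d_0$ we therefore
have, on the arcs,
\[
h_2\le\xi-c\,\xi^{(1-\eta)(1+\eta/2)}\le\xi-c\,\xi^{1-\eta/2}\le0 .
\]

For a large constant $C_1$, define the subharmonic function
\[
\Psi(s):=\ln\frac{|F(s)|}{m_T}-C_1\ln\frac N{|s|}-C_1\sqrt N\,h_1(s).
\]
By \eqref{growth}, $\Psi\le0$ on the arcs and $\limsup_{s\to0}\Psi(s)\le0$. Let
$A:=\ln^+(m_T/\sup_I|F|)$, which is finite because $F(\xi^*)\ne0$. We claim
that $A\le C\sqrt N\ln N$, and we may assume $A>0$. Then $\Psi\le-A$ on $I$.
Hence $\Psi+Ah_2\le0$ on the boundary of $\mathcal S$, and so in $\mathcal S$.
Evaluate at $s=\xi^*$, where $h_2(\xi^*)\ge\xi^*$. By \eqref{point},
\[
A\xi^*\le-\Psi(\xi^*)
\le C+C_1\ln\frac N{\xi^*}+C_1\sqrt N\,\xi^*\ln\frac1{\xi^*}
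\le C\big(1+\sqrt N\,\xi^*\big)\ln N .
\]
As $1/\xi^*\le C\sqrt N$, the claim follows. That is,
$\sup_I|F|\ge e^{-C\sqrt N\ln N}m_T$.

\step{Step 5. We return to real points.}

Apply Lemma \ref{two} in one variable, with
$\Oc=\mathcal D\cap\{\xi>d_0/2\}$, $K=I$ and $E=[d_0,3d_0/2]$. These sets do not
depend on $N$ or $g$. By \eqref{growth},
\[
e^{-C\sqrt N\ln N}m_T\le
C\Big(\sup_{[d_0,3d_0/2]}|F|\Big)^\theta
\big(e^{C\sqrt N}m_T\big)^{1-\theta}.
\]
Since $g+\xi\nu\in K_0$ for $d_0\le\xi\le3d_0/2$, this proves \eqref{lower}.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Constants may now depend on $E$. To remove the logarithm when $u_2=0$, and
only for that purpose, we use the following result of Phung, Wang and Zhang
\cite[Lemma 5]{PWZ}.

\begin{lemma}\label{PWZ}
Let $B\Subset\Omega$ be a ball and let $M_1>0$. There are $C>0$ and
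$\beta\in(0,1)$, depending only on $\Omega,B,M_1$, such that the following
holds. If $0<s\le1$, if $q$ is real with $|q|\le M_1$, and if
$\partial_t\phi-\Delta\phi+q(x,t)\phi=0$ in $\Omega\times(0,s)$ with $\phi=0$ on
$\partial\Omega$, then
\[
\|\phi(s)\|_2\le e^{C/s}\|\phi(0)\|_2^{1-\beta}\|\phi(s)\|_{L^2(B)}^\beta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{decay} gives $w(T)\ne0$, and Theorem \ref{local}$(i)$ gives the
analyticity. Three steps remain.

\step{Step 1. We prove \eqref{cost}.}

The set $E$ is the countable union of the sets $E\cap\{\delta\ge1/k\}$, so one
of them satisfies the same hypothesis as $E$. We may thus assume
$E\Subset\Omega$. Choose a connected open set $\Omega'\Subset\Omega$ containing
$E\cup K_0$. Let $\Oc$ be given by Theorem \ref{local}$(i)$, and let $K$ be a
compact neighborhood of $K_0$ in $\Oc$. Since $bw=az-\Delta z$, Cauchy's
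estimates give $\sup_{K_0}|w(T)|\le C\sup_K|f|$ for both choices of $f$. Hence,
by Lemma \ref{two},
\begin{equation}\label{key}
\sup_{K_0}|w(T)|\le C\|f\|_E^\theta\big(e^{C\sqrt N}m_T\big)^{1-\theta}.
\end{equation}
Together with \eqref{lower}, this yields
\begin{equation}\label{mT}
m_T\le e^{C\sqrt N\ln N}\|f\|_E .
\end{equation}
On the other hand, \eqref{d2} and Lemma \ref{semigroup} give
\begin{equation}\label{L2}
\|w(T)\|_2+\|z(T)\|_2\le C\sqrt N\,m_T .
\end{equation}
These two inequalities imply \eqref{cost}.

\step{Step 2. We remove the logarithm when $u_2=0$.}

In this case $(w,z)=(u_1,v_1)$. A direct computation shows that
$\phi:=e^{-v_1/2}u_1$ solves $\partial_t\phi-\Delta\phi+q\phi=0$, with
\[
q=\tfrac12\partial_tv_1+\tfrac14|\nabla v_1|^2+\tfrac12(av_1-bu_1).
\]
By \eqref{t1} and Cauchy's estimate, $|q|\le C$ for $T-\rho/2\le t\le T$.
Apply Lemma \ref{PWZ} on $[T-s,T]$, with $s=\rho/(2\sqrt N)$ and a ball
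$B\subset K_0$. By \eqref{d2}, $\|\phi(T-s)\|_2\le e^{C\sqrt N}m_T$, while
$\|\phi(T)\|_2\ge cm_T$. We conclude that
$\sup_{K_0}|w(T)|\ge e^{-C\sqrt N}m_T$. Using this in \eqref{key} instead of
\eqref{lower} completes the proof of $(i)$.

\step{Step 3. We prove \eqref{holder} and \eqref{initial}.}

In \eqref{L2}, write $m_T=m_T^\gamma m_T^{1-\gamma}$. Estimate the first factor
by \eqref{mT} and the second by \eqref{d1}. This gives
\[
\|w(T)\|_2+\|z(T)\|_2\le
C\sqrt N\,e^{C\sqrt N\ln N-(1-\gamma)N}\,m(0)^{1-\gamma}\|f\|_E^\gamma .
\]
The coefficient is bounded for $N\ge2$, which proves \eqref{holder}. Finally,
by \eqref{N} and \eqref{mT},
\[
\|w_0\|_2=\sqrt{\zeta(0)}\,m(0)\le\sqrt{\zeta(0)}\,e^Nm_T
\le\sqrt{\zeta(0)}\,e^{CN}\|f\|_E .
\]
Since $N\le C\zeta(0)$ and $\zeta(0)\ge c$, we obtain \eqref{initial}.
\end{proof}

\subsection{Consequence of Theorem \ref{main}}

One measurement of either component determines the whole history of a bounded
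solution, with logarithmic stability at the initial time.

\begin{corollary}
Let $(u_j,v_j)$, $j=1,2$, be solutions on $[0,T]$ with $|u_j|\le M$. Assume
{\rm(H1)} or {\rm(H2)}, and let $f$ be $u_1(T)-u_2(T)$ or $v_1(T)-v_2(T)$. If
$\|f\|_E=0$, the two solutions coincide on $[0,T]$. Otherwise,
\[
\|u_1(0)-u_2(0)\|_{H^{-1}}\le
\frac C{\sqrt{\ln\big(e+\|f\|_E^{-1}\big)}} .
\]
\end{corollary}

\begin{proof}
If $w_0=0$, the energy estimate for \eqref{diff} gives $w\equiv0$. Suppose
$w_0\neq0$. Then $\|f\|_E>0$ by \eqref{initial}. Since
$cm(0)\le\|w_0\|_2\le2M|\Omega|^{1/2}$, the same inequality gives
\[
e+\|f\|_E^{-1}\le e+\frac C{m(0)}e^{C/m(0)^2}\le e^{C'/m(0)^2}.
\]
Taking logarithms proves the estimate.
\end{proof}

\subsection{Two examples}

The first example adapts the heat kernel construction of Jerison and Lebeau
\cite{JL}.

\begin{proposition}\label{sharp}
Suppose that $E$ is not dense in $\Omega$, and fix either choice of $f$. There
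are $c>0$ and a sequence of pairs of solutions, with $u_2=0$ and $|u_1|\le M$,
along which
\[
\|w(T)\|_2/\|f\|_E\to\infty\qquad\text{and}\qquad
\|w(T)\|_2\ge e^{c\sqrt N}\|f\|_E .
\]
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega\setminus\overline E$. Let $(\lambda_k,\phi_k)$ be the
Dirichlet eigenvalues and orthonormal eigenfunctions, and let $p_s$ be the
Dirichlet heat kernel. For large $\Lambda$, put $s=\Lambda^{-1/2}$ and
\[
q:=\sum_{\lambda_k\le\Lambda}e^{-s\lambda_k}\phi_k(x_0)\phi_k .
\]
We have $0\le p_s(x,x_0)\le(4\pi s)^{-n/2}e^{-|x-x_0|^2/(4s)}$ and, by the
Cauchy--Schwarz inequality,
\[
|p_s(x,x_0)-q(x)|\le e^{-s\Lambda/2}
\big(p_{s/2}(x,x)p_{s/2}(x_0,x_0)\big)^{1/2}
\le Cs^{-n/2}e^{-\sqrt\Lambda/2}.
\]
Thus $\|q\|_E\le e^{-c\sqrt\Lambda}$, while
$\|q\|_2\ge e^{-\lambda_1}|\phi_1(x_0)|>0$.

Let $y_T:=q$ if $f=w(T)$, and $y_T:=J^{-1}q$ if $f=z(T)$. Let $y_0$ be the
finite sum of eigenfunctions with $S(T)y_0=y_T$. Then
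$\|y_0\|_{H^{-1}}\le e^{\Lambda T}\|y_T\|_{H^{-1}}$. For small $\varepsilon$,
depending on $\Lambda$, a contraction argument on $[0,T]$ gives a solution
with initial value $\varepsilon y_0$ and
$u_1=\varepsilon S(t)y_0+O(\varepsilon^2)$ in $L^\infty$. For $\varepsilon$ small
enough we get $|u_1|\le M$ and
\[
N\le3+\Lambda T,\qquad\|f\|_E\le2\varepsilon e^{-c\sqrt\Lambda},\qquad
\|w(T)\|_2\ge c\varepsilon .
\]
It remains to let $\Lambda\to\infty$.
\end{proof}

\begin{remark}\label{counter}
The second example shows that bounds on the coefficients of the coupling are
not enough. Take $0\le z_0\in C_0^\infty(\Omega)$ with $z_0\ne0$. Then $Jz_0>0$
in $\Omega$, so we can choose $\lambda$ with $\lambda Jz_0-\Delta z_0\ge1$ on
$\operatorname{supp}z_0$. For $0\le t\le T$, put
\[
z:=z_0+(T-t)(\lambda Jz_0-\Delta z_0),\qquad w:=b^{-1}(a-\Delta)z .
\]
Both functions vanish on $\partial\Omega$, and $w$ is supported in
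$\operatorname{supp}z_0$ at all times. On that set,
\[
\partial_tw-\Delta w=-\lambda z_0+O(T-t),\qquad z\ge z_0+(T-t).
\]
Hence $\partial_tw-\Delta w=qz$ and $-\Delta z+az=bw$ in $\Omega\times(0,T)$ for
some bounded function $q$. Yet $w(T)$ and $z(T)$ are nonzero and both vanish
outside $\operatorname{supp}z_0$.
\end{remark}

\end{document}
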